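\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Isomorphism testing of cube-free groups via Sylow bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich and Wilson showed that isomorphisms between permutation groups of cube-free order can be found in polynomial time. We give a short proof. Such a group is a product of small, pairwise permutable subgroups, and it is determined by how these subgroups multiply two at a time. Matching this data for two groups takes one application of Sims's algorithm for mapping one tuple of points to another.
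\end{abstract}

\maketitle

\section{Introduction}

The cost of deciding whether two finite groups are isomorphic depends on how they are written down. For multiplication tables, polynomial-time tests have been given for groups with abelian Sylow towers \cite{BQ}, for solvable groups with abelian Sylow subgroups \cite{Skresanov}, and recently for all groups \cite{QZ}. These bounds are polynomial in the group order. A group given by generating permutations can be much larger than its description: disjoint cycles whose lengths are the first $m$ primes generate a group of square-free order, and this order is not bounded by a polynomial in the degree.

Call a finite group \emph{cube-free} if its order is not divisible by the cube of a prime. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Dietrich \& Wilson \cite{DW}]\label{thm:main}
There is a deterministic polynomial-time algorithm which takes generators of two finite permutation groups $G$ and $\tilde G$ and determines whether both are cube-free. If they are, it returns an isomorphism $G\to\tilde G$ or correctly reports that there is none.
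\end{theorem}

The proof in \cite{DW} splits off a simple direct factor and then computes the Frattini quotient of the solvable part, its socle, and a complement to the socle. It compares complements using a classification of subgroups of $\GL_2(p)$ and the subgroup conjugacy algorithm of Luks \& Miyazaki \cite{LM}, and finally lifts an isomorphism through the Frattini subgroup, prime by prime. We keep only the first step, which rests on a theorem of Dietrich \& Eick \cite{DE}. Beyond that we need Hall's theorems on solvable groups and the basic algorithms of Sims.

The idea is as follows. The simple factor and a Sylow basis of the solvable part form a list of small subgroups $P_0,\ldots,P_\ell$, unique up to conjugacy. Isomorphisms defined on the $P_i$ extend to the whole group as soon as they are compatible in pairs. A condition on one pair involves only two factors of $\prod_i\Aut(P_i)$, so it says that one point is mapped to another in an orbit of polynomial length. Sims's algorithm solves all such conditions simultaneously.

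The ingredients have a history. Sylow bases are due to Hall \cite{Hall}, and we regard the fact that their pairwise products determine a solvable group as folklore. Rosenbaum \cite{Rosenbaum} used the conjugacy of Sylow bases in isomorphism tests for multiplication tables. Hall subgroups of solvable permutation groups were computed in polynomial time by Kantor \& Taylor \cite{KT}; we prove the easy special case that we need. Imposing pairwise conditions inside a product of small groups is Babai's ``tower of groups'' method for graphs with bounded color classes \cite{Babai}, made deterministic by Furst, Hopcroft \& Luks \cite{FHL}. Our contribution is the observation that these ideas together prove Theorem~\ref{thm:main}.

\subsection{Limitations}
We use exhaustive search wherever it takes polynomial time, so the exponent of our running time is large. The algorithm is not meant to compete with the implementation described in \cite{DW}. As in that paper, the decomposition of non-solvable groups depends on the classification of the cube-free simple groups.

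\subsection{Structure of the paper}
Section~\ref{sec:model} lists the standard algorithms we use. Section~\ref{sec:summary} defines the subgroups $P_i$ and outlines the test, and Section~\ref{sec:prelim} computes these subgroups. The pairwise criterion is proved in Section~\ref{sec:pairs} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:example} gives an example.

\section{Notation and computational model}\label{sec:model}

\subsection{Notation}
Groups are finite, maps act on the right, and $Q^g=g^{-1}Qg$. A \emph{Hall $p'$-subgroup} is a subgroup whose order is prime to $p$ and whose index is a power of $p$. A \emph{Sylow basis} of a group consists of one Sylow subgroup $P_i$ for each prime divisor of the order, listed by increasing primes, such that $P_iP_j=P_jP_i$ for all $i,j$. Objects attached to $\tilde G$ carry a tilde.

\subsection{Computational model}
Groups and subgroups are given by generating permutations. Let $d\geq2$ be the least common upper bound for the degrees of $G$ and $\tilde G$. Their orders divide $d!$, so every prime dividing either order is at most $d$.

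For a permutation group $X$, the following tasks take deterministic polynomial time; see \cite{Sims,FHL} and \cite[Section~3.1 and Chapters~4--5]{Seress}.
\begin{enumerate}
\item[(C1)] Compute $|X|$ and test membership in $X$.
\item[(C2)] Compute generators for the terms of the derived series of $X$.
\item[(C3)] Suppose the input also contains a set $\Delta$, an action of $X$ on $\Delta$ specified on the generators, and points $\delta_1,\ldots,\delta_r,\varepsilon_1,\ldots,\varepsilon_r\in\Delta$. Compute generators for the subgroup fixing every $\delta_i$. Find $x\in X$ with $\delta_ix=\varepsilon_i$ for all $i$, or report that none exists.
\end{enumerate}
Task (C3) is the Schreier--Sims algorithm, applied to the disjoint union of $\Delta$ and the original domain, with a base that starts with the $\delta_i$.

An orbit of polynomial length is listed by applying generators until nothing new appears. In particular, we can list the elements of a subgroup of polynomial order. We can also list the right cosets of a subgroup of polynomial index, storing representatives and comparing them by (C1).

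Quotients $X/N$ of permutation groups are also admitted as input in \cite{DW}. Our proof covers them without change: store subgroups as their full preimages in $X$, and compare elements by testing membership in $N$.

\section{Summary of the algorithm}\label{sec:summary}

\subsection{Structure of cube-free groups}
We quote two results. For the first see also \cite[Theorem~1.1]{QL}, and for the second see \cite[Sections~9.1--9.2]{Robinson}.

\begin{theorem}[Dietrich \& Eick \cite{DE}]\label{thm:DE}
A cube-free group is a direct product $A\times L$, where $L$ is solvable and $A$ is trivial or isomorphic to $\PSL_2(p)$ for a prime $p>3$.
\end{theorem}

\begin{theorem}[Hall]\label{thm:Hall}
Let $L$ be solvable, and let $p_1<\dots<p_\ell$ be the prime divisors of $|L|$.
\begin{enumerate}
\item[a)] For each prime $p$, the Hall $p'$-subgroups of $L$ form one non-empty conjugacy class.
\item[b)] If $Q_j$ is a Hall $p_j'$-subgroup of $L$ for each $j$, then the groups $P_i=L\cap\bigcap_{j\neq i}Q_j$ form a Sylow basis of $L$.
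\item[c)] Any two Sylow bases of $L$ are conjugate under a single element of $L$.
\end{enumerate}
\end{theorem}

In Theorem~\ref{thm:DE} the group $A$ is perfect and has trivial center. Hence $A$ is the last term of the derived series of $G=A\times L$, and $L=C_G(A)$.

\begin{definition}
A \emph{frame} of a cube-free group $G=A\times L$ is a list $(P_0,\ldots,P_\ell)$, where $P_0=A$ and $(P_1,\ldots,P_\ell)$ is a Sylow basis of $L$.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $(P_0,\ldots,P_\ell)$ be a frame of $G$.
\begin{enumerate}
\item[a)] We have $\ell\leq d$. Each $P_i$ is generated by two elements and has order at most $d^3$.
\item[b)] We have $P_iP_j=P_jP_i$ for all $i,j$. Every $g\in G$ has a unique \emph{normal form} $g=x_0\cdots x_\ell$ with $x_i\in P_i$.
\item[c)] If $G\cong\tilde G$, then every frame of $\tilde G$ is the image of $(P_0,\ldots,P_\ell)$ under some isomorphism.
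\end{enumerate}
\end{lemma}

\begin{proof}
a) All primes dividing $|G|$ are at most $d$. For $i\geq1$, the order of $P_i$ is $p_i$ or $p_i^2$. The group $\PSL_2(p)$ has order $p(p^2-1)/2$, which is divisible by $p$, and it is generated by the images of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

b) The $P_i$ permute because $P_0$ centralizes $L$ and the others form a Sylow basis. Thus $P_1\cdots P_\ell$ is a subgroup of $L$. It contains a Sylow subgroup for every prime, so it equals $L$. Hence normal forms exist, and they are unique because $|G|=\prod_i|P_i|$.

c) Any isomorphism maps $A$ to $\tilde A$, and maps $(P_1,\ldots,P_\ell)$ to a Sylow basis of $\tilde L$. Compose it with conjugation by a suitable element of $\tilde L$, using Theorem~\ref{thm:Hall}c). This conjugation fixes $\tilde A$.
\end{proof}

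\subsection{The algorithm}
For $0\leq i<j\leq\ell$, define the \emph{table}
\[
T_{ij}=\{(x,y,u,v)\in P_i\times P_j\times P_i\times P_j : yx=uv\}.
\]
Given a tuple $\beta=(\beta_0,\ldots,\beta_\ell)$ of maps defined on $P_0,\ldots,P_\ell$ and a subset $T$ of $P_i\times P_j\times P_i\times P_j$, put
\[
T\beta=\{(x\beta_i,\,y\beta_j,\,u\beta_i,\,v\beta_j):(x,y,u,v)\in T\}.
\]
For cube-free groups $G$ and $\tilde G$, the test has three steps. If one of them fails, it reports $G\not\cong\tilde G$.
\begin{enumerate}
\item Compute frames of $G$ and $\tilde G$, and check that they have the same length.
\item For each $i$, find an isomorphism $\sigma_i\colon P_i\to\tilde P_i$. Put $\sigma=(\sigma_0,\ldots,\sigma_\ell)$.
\item Find $\gamma\in\prod_i\Aut(P_i)$ with $T_{ij}\gamma=\tilde T_{ij}\sigma^{-1}$ for all $i<j$.
\end{enumerate}
The output is the map $x_0\cdots x_\ell\mapsto(x_0\gamma_0\sigma_0)\cdots(x_\ell\gamma_\ell\sigma_\ell)$.

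\section{Preliminary algorithms}\label{sec:prelim}

Hall $p'$-subgroups of a cube-free group have index at most $p^2$. This allows the usual Frattini argument to be carried out by exhaustive search.

\begin{lemma}\label{lem:Hall}
Given a solvable cube-free group $L$ and a prime $p$ dividing $|L|$, one can compute a Hall $p'$-subgroup of $L$ in polynomial time.
\end{lemma}

\begin{proof}
Using (C2), list generators for the terms of the derived series, from the smallest term up, as $g_1,\ldots,g_m$. Put $L_k=\langle g_1,\ldots,g_k\rangle$, so that $L_0=1$ and $L_m=L$. The groups $L_{k-1}$ and $L_k$ lie between the same two consecutive terms of the derived series, so $L_{k-1}\unlhd L_k$.

Suppose we have a Hall $p'$-subgroup $Q$ of $N=L_{k-1}$, and write $g=g_k$. Then $Q^g$ is also a Hall $p'$-subgroup of $N$. By Theorem~\ref{thm:Hall}a), we have $Q^g=Q^t$ for some $t\in N$, and $Q^t$ depends only on the coset $Qt$. There are at most $p^2$ such cosets, so we can find $t$ by listing them and applying (C1).

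The element $h=gt^{-1}$ normalizes $Q$, and $h^{p^2}$ has order prime to $p$ because $L$ is cube-free. Thus $R=Q\langle h^{p^2}\rangle$ is a $p'$-subgroup of $L_k$. It contains the Hall $p'$-subgroup $Q$ of $N$, and it maps onto the Hall $p'$-subgroup of the cyclic group $L_k/N=\langle hN\rangle$. Comparing orders shows that $R$ is a Hall $p'$-subgroup of $L_k$. Starting from $Q=1$, we reach $L$ after $m$ steps, each of which adds one generator.
\end{proof}

\begin{proposition}\label{prop:frame}
A frame of a cube-free group $G$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Find $P_0=A$ by (C2) and list its at most $d^3$ elements. The group $G$ acts on this list by conjugation, and (C3) gives the pointwise stabilizer $L=C_G(A)$. For each prime $p_j$ dividing $|L|$, compute a Hall $p_j'$-subgroup $Q_j$ by Lemma~\ref{lem:Hall} and list its right cosets in $L$. Now $L$ acts by right multiplication on the disjoint union of these coset spaces, which has at most $d^3$ points. For $i\geq1$, use (C3) to compute the subgroup $P_i$ fixing all the points $Q_j$ with $j\neq i$. This is $L\cap\bigcap_{j\neq i}Q_j$, so Theorem~\ref{thm:Hall}b) applies.
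\end{proof}

\section{Isomorphism testing of cube-free groups: reduction to pairs}\label{sec:pairs}

\begin{proposition}\label{prop:pairs}
Let $(P_0,\ldots,P_\ell)$ and $(\tilde P_0,\ldots,\tilde P_\ell)$ be frames of $G$ and $\tilde G$, and let $\beta$ be a tuple of isomorphisms $\beta_i\colon P_i\to\tilde P_i$. The $\beta_i$ have a common extension to an isomorphism $G\to\tilde G$ if and only if $T_{ij}\beta=\tilde T_{ij}$ for all $i<j$.
\end{proposition}

\begin{proof}
An isomorphism and its inverse preserve equations $yx=uv$, so the condition is necessary.

Conversely, assume the condition, and write $\bar x=x\beta_i$ for $x\in P_i$. By Lemma~\ref{lem:frame}b), the map
\[
\varphi\colon G\to\tilde G,\qquad x_0\cdots x_\ell\mapsto\bar x_0\cdots\bar x_\ell,
\]
is a well-defined bijection extending every $\beta_i$. Since the $P_i$ generate $G$, it suffices to prove that $(gz)\varphi=(g\varphi)(z\varphi)$ for $g=x_0\cdots x_\ell$ in normal form and $z\in P_i$.

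We move $z$ to the left. Put $z_\ell=z$, and for $j=\ell,\ell-1,\ldots,i+1$ use $P_jP_i=P_iP_j$ to write
\[
x_jz_j=z_{j-1}y_j\qquad\text{with } z_{j-1}\in P_i \text{ and } y_j\in P_j.
\]
Then $gz$ has normal form $x_0\cdots x_{i-1}(x_iz_i)y_{i+1}\cdots y_\ell$. Each quadruple $(z_j,x_j,z_{j-1},y_j)$ lies in $T_{ij}$, so its image lies in $\tilde T_{ij}$; that is, $\bar x_j\bar z_j=\bar z_{j-1}\bar y_j$. The same moves are therefore valid in $\tilde G$, and
\[
(g\varphi)(z\varphi)=\bar x_0\cdots\bar x_\ell\,\bar z
=\bar x_0\cdots\bar x_{i-1}(\bar x_i\bar z_i)\bar y_{i+1}\cdots\bar y_\ell=(gz)\varphi.
\]
The last equality holds because $\beta_i$ is a homomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Compute $|G|$ and $|\tilde G|$ by (C1), and test whether they are cube-free by trial division with the primes up to $d$. If both are, run Steps (1)--(3) of Section~\ref{sec:summary}. Write $\Gamma=\prod_i\Aut(P_i)$.

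\smallskip\noindent\emph{Correctness.}
If all steps succeed, then $\beta=\gamma\sigma$ satisfies $T_{ij}\beta=\tilde T_{ij}$ for all $i<j$. By Proposition~\ref{prop:pairs}, the output is an isomorphism. Conversely, if $G\cong\tilde G$, then Lemma~\ref{lem:frame}c) gives an isomorphism that restricts to a tuple $\beta$ of isomorphisms $P_i\to\tilde P_i$. Hence Steps (1) and (2) succeed. Whichever $\sigma$ was chosen, Proposition~\ref{prop:pairs} shows that $\gamma=\beta\sigma^{-1}\in\Gamma$ solves Step (3).

\smallskip\noindent\emph{Running time.}
Step (1) is Proposition~\ref{prop:frame}. By Lemma~\ref{lem:frame}a), we can then list the elements and multiplication table of every $P_i$ and $\tilde P_i$, as well as all the tables $T_{ij}$ and $\tilde T_{ij}$.

For Step (2), find a generating pair of $P_i$ by exhaustive search. Try each of its at most $d^6$ possible images in $\tilde P_i$, and check against the multiplication tables whether it defines an isomorphism. The same search within $P_i$ lists $\Aut(P_i)$ and shows that $|\Aut(P_i)|\leq d^6$.

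For Step (3), regard $\Gamma$ as a permutation group on the disjoint union of the $P_i$, generated by the elements of its direct factors. It acts on the subsets of $P_i\times P_j\times P_i\times P_j$, and only the factors $\Aut(P_i)$ and $\Aut(P_j)$ can act non-trivially. Therefore the orbit
\[
\Delta_{ij}=\{T_{ij}\gamma:\gamma\in\Gamma\}
\]
has at most $d^{12}$ members, and we list it. If $\tilde T_{ij}\sigma^{-1}\notin\Delta_{ij}$ for some $i<j$, then Step (3) has no solution. Otherwise let $\Delta$ be the disjoint union of the $\Delta_{ij}$, a $\Gamma$-set with at most $d^{14}$ points. Step (3) asks for an element of $\Gamma$ that maps each point $T_{ij}\in\Delta$ to the point $\tilde T_{ij}\sigma^{-1}\in\Delta$. This is one instance of (C3).

Finally, we can evaluate the output on any $g\in G$, and in particular on the given generators, because normal forms are computable. Each product $P_{i+1}\cdots P_\ell$ is a subgroup. Once $x_0,\ldots,x_{i-1}$ are known, $x_i$ is the unique element of $P_i$ with $(x_0\cdots x_i)^{-1}g\in P_{i+1}\cdots P_\ell$, and it is found by at most $d^3$ membership tests.\qed

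\begin{remark}
For solvable groups, the proof uses cube-freeness only to bound the Sylow subgroups. Fix $k\geq2$, and consider solvable permutation groups whose orders are divisible by no $k$-th power of a prime. Take $P_0=1$. The other $P_i$ have order at most $d^{k-1}$ and are generated by $k-1$ elements, so $|\Aut(P_i)|\leq d^{(k-1)^2}$. With $p^{k-1}$ in place of $p^2$ in Lemma~\ref{lem:Hall}, the same algorithm tests isomorphism of these groups in polynomial time.
\end{remark}

\section{Example}\label{sec:example}

The conditions in Step (3) have to be solved together. Let $G$ and $\tilde G$ be semidirect products $\langle a\rangle\ltimes(\langle b\rangle\times\langle c\rangle)$, where $a,b,c$ have orders $3,7,13$. Let $b^a=b^2$ in both groups, and let $c^a=c^3$ in $G$ and $c^a=c^9$ in $\tilde G$. Both groups have the frame $(1,\langle a\rangle,\langle b\rangle,\langle c\rangle)$, and $P_iP_j\cong\tilde P_i\tilde P_j$ for all $i,j$. However, $T_{12}\beta=\tilde T_{12}$ forces $a\beta_1=a$, whereas $T_{13}\beta=\tilde T_{13}$ forces $a\beta_1=a^2$. Hence $G\not\cong\tilde G$.

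\begin{thebibliography}{99}

\bibitem{Babai} L. Babai, \emph{Monte-Carlo algorithms in graph isomorphism testing}, Technical Report D.M.S. 79-10, Universit\'e de Montr\'eal, 1979.

\bibitem{BQ} L. Babai and Y. Qiao, \emph{Polynomial-time isomorphism test for groups with abelian Sylow towers}, Proc. 29th STACS (2012), 453--464.

\bibitem{DE} H. Dietrich and B. Eick, \emph{On the groups of cube-free order}, J. Algebra 292 (2005), 122--137; addendum, J. Algebra 367 (2012), 247--248.

\bibitem{DW} H. Dietrich and J. B. Wilson, \emph{Isomorphism testing of groups of cube-free order}, J. Algebra 545 (2020), 174--197; arXiv:1810.03467.

\bibitem{FHL} M. Furst, J. Hopcroft and E. Luks, \emph{Polynomial-time algorithms for permutation groups}, Proc. 21st FOCS (1980), 36--41.

\bibitem{Hall} P. Hall, \emph{On the Sylow systems of a soluble group}, Proc. London Math. Soc. (2) 43 (1937), 316--323.

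\bibitem{KT} W. M. Kantor and D. E. Taylor, \emph{Polynomial-time versions of Sylow's theorem}, J. Algorithms 9 (1988), 1--17.

\bibitem{LM} E. M. Luks and T. Miyazaki, \emph{Polynomial-time normalizers}, Discrete Math. Theor. Comput. Sci. 13:4 (2011), 61--96.

\bibitem{QL} S. Qiao and C. H. Li, \emph{The finite groups of cube-free order}, J. Algebra 334 (2011), 101--108.

\bibitem{QZ} Qiao and Zhang, \emph{Testing isomorphism of finite groups in time polynomial in the group order}, 2026; as quoted in W. Zhang, Z. Wang and J. Zhuang, \emph{On applications of polynomial-time group isomorphism algorithm}, arXiv:2611.18084.

\bibitem{Robinson} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{Rosenbaum} D. Rosenbaum, \emph{Breaking the $n^{\log n}$ barrier for solvable-group isomorphism}, arXiv:1205.0642.

\bibitem{Seress} \'A. Seress, \emph{Permutation Group Algorithms}, Cambridge University Press, 2003.

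\bibitem{Sims} C. C. Sims, \emph{Computational methods in the study of permutation groups}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 169--183.

\bibitem{Skresanov} S. V. Skresanov, \emph{Polynomial-time isomorphism test for solvable groups with abelian Sylow subgroups}, arXiv:2605.26748.

\end{thebibliography}

\end{document}
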